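\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\gt}{\mathbin{\widehat{\otimes}}}
\newcommand{\KO}{\mathrm{KO}}
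\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\GL}{\mathrm{GL}_1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\taut}{\mathrm{taut}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}

\title[A short comparison of twisted $K$-theories]{A short comparison of homotopical and\\ operator algebraic twisted $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hebestreit and Sagave showed that the operator algebraic and the homotopical model of twisted $K$-theory, real or complex, are equivalent as commutative parametrized ring spectra. We give a short proof. It consists of one commutative square, supplied by the $O(n)$-equivariance of the Bott element, and a criterion that recognizes pullbacks of the universal line bundle from such squares.
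\end{abstract}

\keywords{twisted $K$-theory, parametrized spectrum, spin orientation}
\subjclass[2020]{19L50, 55P43, 55R70}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
$K$-theory with local coefficients goes back to Donovan and Karoubi~\cite{DK}. In the current form of their construction, a twist is a bundle of graded compact operators, and twisted $K$-theory is the $K$-theory of its $C^*$-algebra of sections. In the real case the structure group is the projective group $P\cO$ of even or odd isometries of a graded Hilbert space. The resulting theory is represented by the homotopy quotient $\KO\sslash P\cO$, a parametrized spectrum over $BP\cO\simeq\tau_{\leq 2}BO$.

Stable homotopy theory offers a second construction. Every commutative ring spectrum $R$ has a universal line bundle $\gamma_R$ over $B\GL R$, see \cite{ABGHR,ABG}. The action of the orthogonal groups on spheres and the Atiyah--Bott--Shapiro orientation give an $E_\infty$ map
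\[
\taut_{\KO}\colon B(O\sslash\Spin)\longrightarrow B\GL M\Spin\longrightarrow B\GL\KO,
\]
along which $\gamma_{\KO}$ can be pulled back. The complex case is parallel, with $\Spin^c$ in place of $\Spin$. Both constructions carry commutative products that add the twists. The first is the one that occurs in index theory, while the second is better suited to computations. They are related by the main theorem of Hebestreit and Sagave, in its precise form \cite[Theorem~1.5]{HS}.

\begin{mthm}
There are preferred zig-zags of local equivalences
\[
\KO\sslash P\cO\simeq\taut_{\KO}^*\gamma_{\KO}
\qquad\text{and}\qquad
\KU\sslash P\cU\simeq\taut_{\KU}^*\gamma_{\KU}
\]
of commutative parametrized symmetric ring spectra. In particular, the two versions of twisted $K$-theory are multiplicatively isomorphic.
\end{mthm}

The purpose of this note is to give a short proof. The zig-zag is displayed in Theorem~\ref{thm:main}, and Corollary~\ref{cor:sections} spells out the consequence for section algebras.

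\subsection{Passing to fibers}
Let $E$ be a commutative parametrized ring spectrum with connected base $X$ and fiber $R$. Taking homotopy fibers over the base point of $X$ turns the unit $\bS\to E$ into a ring map $\bS_t[\Omega X]\to R$, whose source is the constant family of sphere spectra over $\Omega X$. This is the same as a multiplicative map $\Omega X\to\GL R$, and $E$ is the pullback of $\gamma_R$ along its delooping (Proposition~\ref{prop:recognition}).

For operator algebraic twisted $K$-theory, the unit is the Bott element. Being $O(n)$-equivariant, it factors through the universal sphere bundle as
\[
\bS\longrightarrow\bS\sslash O\longrightarrow E .
\]
Taking fibers over the base point of $X\simeq\tau_{\leq2}BO$ gives
\[
\bS_t[O\sslash\Spin]\longrightarrow\bS\sslash\Spin\longrightarrow\KO ,
\]
and this composite is the one that defines $\taut_{\KO}$.

\subsection{Relation to earlier work}
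Antieau, Gepner and G\'omez \cite{AGG} compared the two kinds of twists as maps of spaces out of $K(\mathbb Z/2,2)$ and $K(\mathbb Z,3)$. Hebestreit and Joachim \cite[Appendix~C]{HJ} outlined a comparison as $E_\infty$ maps. The proof in \cite{HS} has two stages. The first compares the cartesian and the convolution product of $\cI$-spaces, and the associated bar constructions, in order to write $\KO\sslash P\cO$ as a pullback of $\gamma_{\KO}$ along the Donovan--Karoubi map. The second identifies that map with $\taut_{\KO}$ by comparing the twists of three models of spin bordism. Here both stages are replaced by one application of Proposition~\ref{prop:recognition}. The two products are never compared, and the identification of the Donovan--Karoubi map becomes a by-product.

We use no result of \cite{HS}, but many ingredients are borrowed. The spectra, the Clifford linear groups and the equivariant description of the orientation are due to Joachim \cite{Jo04}, and it was recognized in \cite{HJ,HS} that this equivariance drives the comparison. The notion of action is that of Dadarlat and Pennig \cite{DP}. Proposition~\ref{prop:recognition} is a multiplicative point-set form of the classification of line bundles in \cite{ABGHR,ABG}, and Lemma~\ref{lem:fiber} is a variant of \cite[Proposition~8.5]{HSS}, which we prove by descent. Recently Aretz \cite[Theorem~B]{Are} identified the $\KO$-linear $J$-homomorphism with the graded $K$-theory of Clifford algebras, working with a Morita $\infty$-category of super Banach algebras. Our map $\bS\sslash O\to E$ expresses the same Thom isomorphism, but it is given by a formula and does not need that theory.

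The cited inputs to the proof are the general properties of parametrized symmetric spectra listed in Section~\ref{sec:review} and the fact that Joachim's spectrum is a positive $\Omega$-spectrum.

\subsection{Organization}
Section~\ref{sec:fibers} contains the recognition criterion. Section~\ref{sec:actions} introduces the groups acting on $K$-theory and the spin orientation. The Main Theorem is proved in Section~\ref{sec:comparison}.

\subsection{Notations and conventions}
We work with simplicial sets, and topological objects enter through their singular complexes. This includes the sphere spectrum whenever orthogonal groups act on it; the unit map from the simplicial sphere spectrum is left implicit. Cofibrant and fibrant replacements are functorial and refer to the positive model structures. A \emph{ring} is a commutative parametrized symmetric ring spectrum. Tensor products of graded objects, and permutations of their factors, obey the Koszul sign rule.

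\section{Parametrized spectra and their fibers}\label{sec:fibers}
This section does not involve $K$-theory. We recall the framework of \cite{HSS} and then characterize the pullbacks of $\gamma_R$.

\subsection{Review of parametrized symmetric spectra}\label{sec:review}
An $\cI$-space $X$ is a space valued functor on finite sets and injections. Commutative monoids for the convolution product $\boxtimes$ model $E_\infty$ spaces by way of the homotopy colimit $X_{h\cI}$ \cite[Theorem~1.2]{SS}. Words such as contractible, grouplike, equivalence and homotopy cartesian refer to homotopy colimits. We call $X$ \emph{homotopy constant} if $X_n\to X_{n+1}$ is a weak equivalence for all $n\geq1$. In that case $X_n\simeq X_{h\cI}$ for $n\geq 1$.

The levels of a parametrized symmetric spectrum $E$ are retractive spaces $E_n\to X_n$, and the $X_n$ form an $\cI$-space, the \emph{base} of $E$. Ordinary symmetric spectra are those with base $*$. The smash product $\barwedge$ covers $\boxtimes$. The functor $X\mapsto\bS_t[X]=X\times\bS$ is strong symmetric monoidal, and so is the functor $\Theta$ that collapses the base. The weak equivalences are called \emph{local equivalences}. They include the \emph{positive level equivalences}, that is, the maps that are weak equivalences on total and base spaces in all levels $n\geq1$. We need three facts.
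\begin{enumerate}[(A)]
\item Inverting the local equivalences gives the $\infty$-category $\cT$ of pairs $(X,F)$ of a space and a family of spectra $F\colon X\to\Sp$. A morphism $(X,F)\to(X',F')$ is a map $g\colon X\to X'$ with a map $F\to g^*F'$. Derived pullback corresponds to restriction of families, the derived $\barwedge$-product to the exterior smash product, and $\bS_t[X]$ to the constant family $\bS$ over $X_{h\cI}$ \cite[Theorem~1.6]{HSS}.
\item The fibrant objects are the level fibrant fiberwise positive $\Omega$-spectra with homotopy constant base \cite[Section~5]{HSS}, \cite[Theorem~8.8]{Hov}. So if $X$ is homotopy constant, the $E_n\to X_n$ are Kan fibrations, and the fibers form positive $\Omega$-spectra, then the strict fiber over a point of $X_0$ is the fiber in $\cT$.
\item Let $Y$ be a flat $\cI$-space, for instance a $\boxtimes$-product of cofibrant commutative $\cI$-space monoids. Then $\bS_t[Y]\barwedge E$ is the derived smash product for every $E$. Realization preserves degreewise local equivalences, and hence computes colimits in $\cT$. See \cite[Section~8]{HSS}, in particular Lemma~8.7 and Corollary~8.9.
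\end{enumerate}

Let $R$ be a fibrant commutative symmetric ring spectrum, and let $G_R$ be the cofibrant replacement of the commutative $\cI$-space monoid $\GL R\subset\Omega^{\cI}R$ of units. By definition \cite[Definition~8.2]{HSS}, $\gamma_R$ is the two-sided bar construction $B^{\barwedge}(\bS,\bS_t[G_R],R)$, made fibrant as a ring over its base $B\GL R=B^{\boxtimes}(*,G_R,*)$. If $P$ is a grouplike commutative $\cI$-space monoid, a ring map $f\colon\bS_t[P]\to R$ is adjoint to a map $P\to\GL R$. Cofibrant replacement and the bar construction turn it into a map that we denote by
\[
Bf\colon B^{\boxtimes}(*,P^{\mathrm{cof}},*)\longrightarrow B\GL R .
\]

\subsection{Recognizing line bundles}
We call a map of parametrized spectra \emph{cartesian} if it induces equivalences on all fibers in $\cT$. Thus a map is a local equivalence precisely if it is cartesian and an equivalence on bases.

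\begin{lemma}\label{lem:fiber}
Let $P\to W$ be a map of cofibrant commutative $\cI$-space monoids, with $P$ grouplike and $W$ contractible. Let $f\colon\bS_t[P]\to R$ be a map to a ring with contractible base. Then
\[
Q=B^{\barwedge}(\bS_t[W],\bS_t[P],R)
\]
has connected base, and $R\to Q$ is cartesian.
\end{lemma}
\begin{proof}
By (A) we may regard $R$ as an ordinary ring spectrum. By (C), $Q$ is the colimit in $\cT$ of a simplicial object $(X_q,F_q)$, where $F_q$ is the constant family $R$ over $X_q\simeq W_{h\cI}\times P_{h\cI}^{\,q}$. Its base $X=|X_\bullet|$ is connected because $X_0$ is.

The last face map acts on the fiber over $(w,p_1,\dots,p_q)$ as multiplication by $f(p_q)\in\pi_0R$, which is a unit since $P$ is grouplike. The other faces and the degeneracies do not involve $R$. So all simplicial operators are cartesian, and the $F_q$ define an object of
\[
\lim\nolimits_q\Fun(X_q,\Sp)\simeq\Fun(X,\Sp).
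\]
In other words, they are the restrictions of one family $F$ on $X$. The same equivalence, read on mapping spaces, says that $(X,F)$ is the colimit of the $(X_q,F_q)$. Hence $R\simeq(X_0,F_0)\to Q$ is cartesian.
\end{proof}

\begin{proposition}\label{prop:recognition}
Let $P\to W$ be a map of commutative $\cI$-space monoids. Consider a commutative square of rings and its square of bases,
\[
\xymatrix@-.6pc{\bS_t[P]\ar[r]\ar[d]&R\ar[d]&&P\ar[r]\ar[d]&V\ar[d]\\
\bS_t[W]\ar[r]&E&&W\ar[r]&X,}
\]
and assume that
\begin{enumerate}[\upshape(i)]
\item $W$ and $V$ are contractible and $X$ is connected,
\item the square of bases is homotopy cartesian, and
\item $R\to E$ is cartesian.
\end{enumerate}
Let $R\to R'$ be a local equivalence of rings, where $R'$ is a fibrant commutative symmetric ring spectrum, and let $f$ be the composite $\bS_t[P]\to R\to R'$. Then $P$ is grouplike, and there are natural local equivalences of rings
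\[
E\longleftarrow B^{\barwedge}(\bS_t[W^{\mathrm{cof}}],\bS_t[P^{\mathrm{cof}}],R)\longrightarrow(Bf)^*\gamma_{R'} .
\]
\end{proposition}
\begin{proof}
By (i) and (ii), $P_{h\cI}\simeq\Omega X_{h\cI}$ as $E_\infty$ spaces, so $P$ is grouplike. We may assume that $P$ and $W$ are cofibrant, and we write $Q$ for the middle term. Multiplying out in $E$ gives a ring map $Q\to E$. The maps $W\to *$, $P\to G_{R'}$ and $R\to R'$ give a ring map $Q\to\gamma_{R'}$ that covers
\[
B^{\boxtimes}(W,P,V)\longrightarrow B^{\boxtimes}(*,P,*)\xrightarrow{\ Bf\ }B\GL R' .
\]
It therefore factors through $(Bf)^*\gamma_{R'}$.

The maps from $R$ to $Q$, $E$ and $\gamma_{R'}$ are cartesian, by (iii) and two applications of Lemma~\ref{lem:fiber}. So $Q\to E$ and $Q\to\gamma_{R'}$ are equivalences on the fiber over the unit. They are then cartesian, because the base of $Q$ is connected. Since $\gamma_{R'}$ is fibrant over its base, its pullback is derived, and $Q\to(Bf)^*\gamma_{R'}$ is cartesian as well.

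It remains to look at bases. The map $B^{\boxtimes}(W,P,V)\to B^{\boxtimes}(*,P,*)$ is an equivalence by (i). The $E_\infty$ space $B^{\boxtimes}(W,P,V)$ is the homotopy pushout of $W\leftarrow P\to V$. All corners of the square of bases are grouplike, so we may view it as a square of connective spectra. It is a pullback of spectra, by (ii) and because $X$ is connected. Hence it is also a pushout, and $B^{\boxtimes}(W,P,V)\to X$ is an equivalence.
\end{proof}

\section{Actions on the \texorpdfstring{$K$}{K}-theory spectrum}\label{sec:actions}
We now define the objects in the Main Theorem, treating both fields at once. Let $\bK$ be $\bR$ or $\mathbb C$, and let $Z\subset\bK$ be the group of scalars of norm one. For $\bK=\mathbb C$, read $\Pin^c$ and $\Spin^c$ for $\Pin$ and $\Spin$.

\begin{definition}[after \cite{DP}]
An \emph{$\cI$-group} is a commutative $\cI$-space monoid $G$ with group structures on the $G_n$ for which the structure maps and the products $G_m\times G_n\to G_{m+n}$ are homomorphisms. An \emph{action} on a commutative symmetric ring spectrum $R$ is a family of based actions $G_n\times R_n\to R_n$ that are $\Sigma_n$-equivariant and respect the products of $G$ and $R$. The \emph{homotopy quotient} $R\sslash G$ has levels
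\[
B(*,G_n,R_n)\longrightarrow BG_n .
\]
\end{definition}

Entrywise multiplication makes $R\sslash G$ a ring with base $BG$, naturally in equivariant maps. The same formula defines homotopy quotients of commutative $\cI$-space monoids and of rings. The groups $O(n)$ and $\Spin(n)$ form $\cI$-groups $O$ and $\Spin$ that act on $\bS$, and $M\Spin=\Theta(\bS\sslash\Spin)$ is the usual Thom spectrum.

\subsection{Joachim's spectrum and its symmetries}
Grade $\cH=L^2(\bR,\bK)$ and $\hS=C_0(\bR,\bK)$ by even and odd functions. Put $\cH_n=\cH^{\gt n}=L^2(\bR^n,\bK)$, and let $e_n$ be the projection onto the Gaussian $\xi_n\in\cH_n$. Let $\Cl_n$ be the Clifford algebra over $\bK$ in which $v\in\bR^n$ is odd and selfadjoint with $v^2=|v|^2$. Set
\[
A_n=\cK(\cH_n)\gt\Cl_n\cong A_1^{\gt n}
\qquad\text{and}\qquad
K_n=\Hom(\hS,A_n),
\]
the space of graded $*$-homomorphisms with the point-norm topology. The product of $\phi\in K_m$ and $\psi\in K_n$ is $(\phi\gt\psi)\circ\Delta$, where $\Delta(h)=h(x\gt1+1\gt x)$. The unit $\eta\colon\bS\to K$ is the Bott element
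\[
\eta(v)(h)=e_n\gt h(v),\qquad v\in\bR^n,\ h\in\hS .
\]
Then $K$ is a commutative symmetric ring spectrum and a positive $\Omega$-spectrum that represents $\KO$ or $\KU$, see \cite{Jo04} and \cite[Theorem~4.10]{Jo03}.

Let $\cU_n$ be the group of homogeneous unitaries of $\cH_n$, meaning orthogonal operators if $\bK=\bR$. Let $\hU_n\supset\cU_n$ be the group of homogeneous unitaries in $\mathcal B(\cH_n)\gt\Cl_n$, that is, the right $\Cl_n$-linear ones on $\cH_n\gt\Cl_n$. Both carry the strong topology. The tensor product of homogeneous unitaries is multiplicative and symmetric up to sign. The signs disappear on even elements and also modulo $Z$, so we obtain $\cI$-groups
\[
P\cU=\cU/Z,\qquad G=\hU/Z,\qquad H=\hU^{\ev}
\]
with maps $P\cU\to G\leftarrow H$. For $\bK=\bR$, the first is the $P\cO$ of the introduction. Graded conjugation $u\cdot a=(-1)^{|u||a|}uau^{-1}$ on $A_n$ satisfies
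\[
(u\gt u')\cdot(a\gt a')=(u\cdot a)\gt(u'\cdot a').
\]
Therefore $G$ acts on $K$, and so do $P\cU$ and $H$. The ring $K\sslash P\cU$ is the operator algebraic side of the Main Theorem.

Let $L\subset\cU^{\ev}$ be the $\cI$-group of stabilizers of the $\xi_n$. Fix any map of $\cI$-groups $\lambda\colon O\to L$; the trivial one will do (see Remark~\ref{rem:lambda}). Writing $\bar p\in O(n)=\Pin(n)/Z$ for the image of $p\in\Pin(n)$, we define
\[
j\colon\Pin(n)\longrightarrow\hU_n,\qquad j(p)=\lambda(\bar p)\gt p .
\]
This induces compatible maps of $\cI$-groups $O\to G$ and $\Spin\to H$. Graded conjugation by $p$ on $\bR^n\subset\Cl_n$ is the map $\bar p$, and $\lambda(\bar p)$ commutes with $e_n$. Hence the Bott element is equivariant:
\[
\eta(gv)=j(g)\cdot\eta(v)\qquad\text{for }g\in O(n).
\]

\begin{lemma}\label{lem:groups}
Let $n\geq1$.
\begin{enumerate}[\upshape(i)]
\item The groups $\cU_n^{\ev}$ and $H_n$ are contractible.
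\item The maps $P\cU_n\to G_n\to G_{n+1}$ and $O(n)\sslash\Spin(n)\to G_n\sslash H_n\leftarrow G_n$ are weak equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we use the contraction of Dixmier and Douady \cite{DD}. As a graded Hilbert space, $\cH_n\cong L^2[0,1]\otimes\bK^{1|1}$. So each of the two groups consists of the unitaries of some $L^2([0,1],N)$ that commute with given operators on $N$, namely the grading and, for $H_n$, right Clifford multiplication. For $0<t\leq1$, let $V_t$ be the isometry that rescales $[0,1]$ to $[0,t]$. Then
\[
u_t=1+V_t(u-1)V_t^*
\]
lies in the same group as $u$, is strongly continuous in $(t,u)$, and satisfies $u_1=u$. It extends continuously by $u_0=1$, because $\|u_t\zeta-\zeta\|\leq2\,\|\zeta|_{[0,t]}\|$.

For (ii), let $U$ be one of $\Pin(n)$, $\cU_n$ and $\hU_n$. The map $U\to U/Z$ is a principal bundle: a section near $1$ is given by requiring $\langle u\zeta,\zeta\rangle>0$ for a fixed homogeneous unit vector $\zeta$. So singular simplices of $U/Z$ lift to $U$. Since $U$ has odd elements, it follows that in each simplicial degree $U^{\ev}$ acts on $U/Z$ with two orbits, distinguished by parity, and with stabilizers $Z$. The map $j$ and the inclusions $\cU_n\to\hU_n\to\hU_{n+1}$ preserve parity and are the identity on $Z$. They thus induce equivalences of action groupoids in each degree, and hence weak equivalences between the spaces $(U/Z)\sslash U^{\ev}$. Finally, $U/Z\to(U/Z)\sslash U^{\ev}$ is a weak equivalence for $U=\cU_n$ and $U=\hU_n$ by (i).
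\end{proof}

\subsection{The orientation and the tautological twists}\label{sec:taut}
Let $K'$ be the fibrant replacement of the commutative symmetric ring spectrum $\Theta(K\sslash H)$. By Lemma~\ref{lem:groups}(i), both maps in $K\to K\sslash H\to K'$ are local equivalences. We use $K'$ as the model of $\KO$ or $\KU$ when forming units and the universal line bundle, both of which are homotopy invariant. The equivariant map $\eta$ induces $\bS\sslash\Spin\to K\sslash H$, and hence
\[
\alpha\colon M\Spin\longrightarrow K' .
\]
In level $n$ this is the Atiyah--Bott--Shapiro Thom class, given by Clifford multiplication on the $\Cl_n$-linear spinor bundle.

As a ring map, $\alpha$ is Joachim's orientation. Indeed, his model of spin bordism is $\Theta T$ for $T=H\times_{\Spin}\bS$, and his orientation is induced by the $H$-equivariant map $[u,v]\mapsto u\cdot\eta(v)$. That map gives the vertical arrows of the commutative diagram
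\[
\xymatrix@-.6pc{\bS\sslash\Spin\ar[r]\ar@{=}[d]&T\sslash H\ar[d]&T\ar[l]\ar[d]\\
\bS\sslash\Spin\ar[r]&K\sslash H&K.\ar[l]}
\]
The top row is the zig-zag used in \cite[Section~6]{HS} to identify $\Theta T$ with $M\Spin$. It consists of positive level equivalences, because $H_n$ is contractible and $T_n\sslash H_n=EH_n\times_{\Spin(n)}S^n$.

The action $O\times\bS\to\bS$ is equivariant for left multiplication on $O$. It thus induces the first ring map in
\[
f\colon\bS_t[O\sslash\Spin]\longrightarrow\bS\sslash\Spin\longrightarrow K\sslash H\longrightarrow K' .
\]
The tautological twists $O\sslash\Spin\to\GL M\Spin$ are by definition adjoint to this first map, followed by the collapse to $M\Spin$. Their composite with $\GL(\alpha)$ is therefore adjoint to $f$, that is,
\[
\taut=Bf .
\]

\begin{remark}\label{rem:lambda}
In \cite[Section~5]{HS}, $O(n)$ acts on $L^2(\bR^n)$ by change of variables. This action lies in $L_n$, but it is not compatible with the signed permutations. On even functions on $\bR^2$ the signed flip is a rotation by a right angle, so it commutes with $SO(2)$ instead of inverting it. For this reason we leave $\lambda$ free and prove the theorem for every choice.

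The choice does not affect $\alpha$. The map $\eta$ is equivariant for $L\times\Spin\to H$, where $L$ acts trivially on $\bS$. So every $\alpha$ is induced by the single map $\bS\sslash(L\times\Spin)\to K\sslash H$, restricted along a section of the projection to $\bS\sslash\Spin$. This projection is a positive level equivalence, since $L_n$ is contractible by the proof of Lemma~\ref{lem:groups}(i) applied to $\xi_n^\perp$. Read in a single level, the argument also shows that change of variables gives the same Thom classes.
\end{remark}

\section{Comparison of the two models}\label{sec:comparison}
We can now state and prove the precise version of the Main Theorem.

\begin{theorem}\label{thm:main}
For $\bK=\bR$ and $\bK=\mathbb C$, there are local equivalences of rings
\[
K\sslash P\cU\longrightarrow K\sslash G\longleftarrow Q\longrightarrow\taut^*\gamma_{K'},
\]
where $Q=B^{\barwedge}\bigl(\bS_t[(O\sslash O)^{\mathrm{cof}}],\,\bS_t[(O\sslash\Spin)^{\mathrm{cof}}],\,K\sslash H\bigr)$.
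\end{theorem}
\begin{proof}
The first map is a positive level equivalence by Lemma~\ref{lem:groups}(ii). The action of $O$ on $\bS$ and the equivariant map $\eta$ give a commutative diagram of rings
\[
\xymatrix@-.6pc{\bS_t[O\sslash\Spin]\ar[r]\ar[d]&\bS\sslash\Spin\ar[r]\ar[d]&K\sslash H\ar[d]\\
\bS_t[O\sslash O]\ar[r]&\bS\sslash O\ar[r]&K\sslash G.}
\]
We check that the outer square satisfies the hypotheses of Proposition~\ref{prop:recognition}.

(i) The bases $O\sslash O$ and $BH$ are contractible, and $BG$ is connected.

(ii) The square of bases factors as
\[
\xymatrix@-.6pc{O\sslash\Spin\ar[r]\ar[d]&G\sslash H\ar[r]\ar[d]&BH\ar[d]\\
O\sslash O\ar[r]&G\sslash G\ar[r]&BG.}
\]
In each level $n\geq1$, the right square is a pullback along the fibration $EG_n\to BG_n$. The upper left map is a weak equivalence by Lemma~\ref{lem:groups}(ii), and the lower left one is a map between contractible spaces. All terms are homotopy constant by the same lemma. So the outer square is homotopy cartesian.

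(iii) The levels of $K\sslash G$ are fiber bundles with Kan fibers $K_n$, the base is homotopy constant, and $K$ is a positive $\Omega$-spectrum. By (B), $K\to K\sslash G$ is cartesian. Since $K\to K\sslash H$ is a local equivalence, $K\sslash H\to K\sslash G$ is cartesian.

The top row followed by $K\sslash H\to K'$ is the map $f$ of Section~\ref{sec:taut}, and $Bf=\taut$. Proposition~\ref{prop:recognition} thus provides the other two local equivalences.
\end{proof}

\begin{remark}
The Donovan--Karoubi map $\kappa$ is the delooping of $P\cU\to\GL K$, $u\mapsto u\cdot\eta$. The same formula defines a ring map $\bS_t[G\sslash H]\to K\sslash H$. Restricting it along the equivalences $P\cU\to G\sslash H\leftarrow O\sslash\Spin$ gives the maps that define $\kappa$ and $\taut$. So these two are equivalent as $E_\infty$ maps.
\end{remark}

\subsection{Section algebras}
It makes no difference whether $K\sslash P\cU$ is formed in topological spaces or from singular complexes, because $P\cU_n$ is well-pointed. Indeed, it is metrizable, and the local section and contraction from the proof of Lemma~\ref{lem:groups} deform a neighborhood of $1$ to $1$ while fixing $1$. This suffices by \cite[Theorem~2]{Str}. We now use the topological version, whose levels are fiber bundles \cite[Theorem~8.2]{May}.

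Let $X$ be a finite CW complex. By Lemma~\ref{lem:groups}, every twist on $X$ is represented by a map $\tau\colon X\to BP\cU_m$ with $m\geq1$. We write $\cA_\tau$ for the associated bundle of graded $C^*$-algebras with fiber $\cK(\cH_m)$. Recall the spectral picture of operator $K$-theory \cite{Tro,HG,Jo03}. For a separable stable graded $C^*$-algebra $D$ we have
\[
K_{k-m}(D)\cong\pi_k\Hom(\hS,D\gt\Cl_m),
\]
and the exterior product is induced by $(\phi,\psi)\mapsto(\phi\gt\psi)\circ\Delta$.

\begin{corollary}\label{cor:sections}
The $i$th cohomology of $(X,\tau)$ with coefficients in $\taut^*\gamma_{K'}$ is naturally isomorphic to $K_{-i}\Gamma(X,\cA_\tau)$, and cross products correspond to exterior products.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} we may use the ring $E=K\sslash P\cU$, which is fibrant by (B). Raising $m$ only stabilizes $\cA_\tau$, so we assume that $m>|i|$ and that $\Gamma(X,\cA_\tau)$ is stable. Let $F_m$ be left adjoint to evaluation in level $m$. The cofibrant object $F_m(X\times S^{m-i}\to X)$ represents the constant family $S^{-i}$ over $X$, and $E^i(X,\tau)$ consists of the homotopy classes of maps from it to $E$ that cover $\tau$. By adjunction, this group is $\pi_{m-i}$ of the section space
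\[
\Gamma(X,\tau^*E_m)=\Hom(\hS,\Gamma(X,\cA_\tau)\gt\Cl_m),
\]
which is $K_{-i}\Gamma(X,\cA_\tau)$. Since $F_m(-)\barwedge F_n(-)\cong F_{m+n}(-\barwedge-)$, the cross product is computed by applying $E_m\barwedge E_n\to E_{m+n}$ to sections. By definition of the product of $K$, this sends $(\phi,\psi)$ to $(\phi\gt\psi)\circ\Delta$.
\end{proof}

\end{document}
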